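\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\title{Gluing $(1,3)$-polarized abelian surfaces into Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

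\begin{abstract}
We determine which pairs of $(1,3)$-polarized abelian surfaces glue to the Jacobian of a genus four curve. The moduli space of such surfaces with level structure maps birationally to a smooth quadric threefold, and Schottky's relation becomes a bilinear form on this quadric. As an application, we identify the complementary surface in the Jacobian of the hyperelliptic curve of Bor\'owka and Sankaran. It is given by a linear involution of the quadric, and in general it is not isogenous to the original surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over $\C$ and put $\omega=e^{2\pi i/3}$. A \emph{marked surface} is an abelian surface $A$ with a polarization $L$ of type $(1,3)$ and a basis $(e,f)$ of its kernel $K(L)\simeq(\Z/3\Z)^2$ with Weil pairing $\omega$. Two marked surfaces can be glued to a principally polarized abelian fourfold
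\begin{equation}\label{eq:glue}
A\# A'=(A\times A')/\langle (e,-e'),\,(f,f')\rangle .
\end{equation}
The Jacobian of every smooth genus four curve lying on an abelian surface has this form.

In dimension at most three, every indecomposable principally polarized abelian variety is a Jacobian, so gluing produces curves freely. In dimension four it does not. This paper answers the resulting Schottky problem: for which pairs $(A,A')$ is $A\#A'$ a Jacobian?

\subsection{Basic results}
Let $\cA$ be the moduli space of marked surfaces, an irreducible threefold. We call $A$ a \emph{product} if $(A,L)$ is a product of polarized elliptic curves. Consider the smooth quadric
\[
Q\colon\quad 2y_0y_1=2y_2y_4+y_3^2
\]
in $\PP^4$, and set
\[
\langle y,y'\rangle=y_0y_0'+y_1y_1'-y_2y_2'-y_3y_3'-y_4y_4',
\qquad y^*=(y_1:y_0:y_4:y_3:y_2).
\]
The involution $y\mapsto y^*$ preserves $Q$. For $y\in Q$, the hyperplane $\langle y,\cdot\rangle=0$ is the tangent hyperplane to $Q$ at $y^*$.

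\begin{theorem}\label{thm:main}
There is a birational morphism $\psi\colon\cA\to Q$ with the following property. If neither $A$ nor $A'$ is a product, then $A\#A'$ is a Jacobian or a product of Jacobians if and only if
\[
\langle\psi(A),\psi(A')\rangle=0 .
\]
If moreover $\Hom(A,A')=0$, this condition holds if and only if $A\#A'$ is the Jacobian of a smooth curve.
\end{theorem}

The excluded case is uninteresting, since $A\#A'$ then has an elliptic factor. The map $\psi$ is explicit. Its coordinates $y_1,\dots,y_4$ are linear combinations of the values of Igusa's form $\chi_5$ at the four principally polarized quotients of $A$ of degree $3$; see \eqref{eq:ydef}. The equation of $Q$ then determines $y_0$.

The criterion says that $\psi(A)$ and $\psi(A')^*$ lie on a line contained in $Q$. This gives the following description of the Jacobian locus.

\begin{corollary}\label{cor:lines}
Let $\mathcal J\subset\cA\times\cA$ be the closure of the set of pairs that glue to the Jacobian of a smooth curve.
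\begin{enumerate}
\item $\mathcal J$ is irreducible and birational to a $\PP^1\times\PP^1$-bundle over $\PP^3$. Its general point lies on a surface $D\times D'\subset\mathcal J$, where $D,D'\subset\cA$ are rational curves.
\item Given three general marked surfaces $A_1,A_2,A_3$, there are exactly two marked surfaces $B$ such that $(A_i,B)\in\mathcal J$ for $i=1,2,3$.
\end{enumerate}
\end{corollary}

\begin{example}
Consider four Hesse cubics $X^3+Y^3+Z^3=3x_iXYZ$. Proposition \ref{prop:four} describes a gluing of these curves which lies in the closure of the Jacobian locus exactly when
\[
x_1^3+x_2^3+x_3^3+x_4^3=1+3x_1x_2x_3x_4 .
\]
One solution is $(0,-6,-8,9)$. These four curves are pairwise non-isogenous, because the sets of primes in the denominators of their $j$-invariants differ. So there is a smooth genus four curve with a map of degree $3$ to each of them.
\end{example}

\subsection{Hyperelliptic Jacobians}
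Bor\'owka and Sankaran \cite{BS} proved that a general $(1,3)$-polarized abelian surface contains a smooth hyperelliptic curve of genus four in the class of the polarization, unique up to translation. Apply this to the dual $\widehat A$ of a general marked surface $A$. The Jacobian of the resulting curve is $A\#A^*$ for a unique marked surface $A^*$. We determine this surface.

\begin{theorem}\label{thm:hyp}
\leavevmode
\begin{enumerate}
\item For general $A\in\cA$ we have $\psi(A^*)=\psi(A)^*$.
\item For very general $A$, the surface $A^*$ is not isogenous to $A$.
\end{enumerate}
\end{theorem}

Thus the surfaces that glue with $A$ to a Jacobian sweep out a quadric cone, and the vertex of the cone gives the hyperelliptic curve.

\subsection{Methods}
We pull Schottky's modular form back to $\cA\times\cA$ and divide by a factor supported on products. The quotient has weight $4$ in each variable. The locus of surfaces glued from two elliptic curves of degree $3$ is itself cut out by a form of weight $4$. Hence restriction to that locus loses at most one dimension.

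On that locus the pullback becomes a polynomial in Hesse parameters. We find it without computing a single Fourier coefficient of Schottky's form. We only use that these coefficients are indexed by positive definite integral quadratic forms. The action of $\SL_2(\F_3)$ on markings then determines the whole pullback. Birationality of $\psi$ comes from a degree count in a pencil of curves on a fixed abelian surface.

\subsection{Previous results}
Igusa \cite{Ig81} and Freitag \cite{Fr} proved that Schottky's form cuts out the closure of the genus four Jacobian locus. This gives a transcendental test for a given period matrix, and Hanselman, Pieper and Schiavone \cite{HPS} reconstruct the curve when the test succeeds. Our problem is to describe the set of all pairs that pass it. For gluings of type $(2,2)$ that description belongs to the classical theory of Prym varieties \cite{Mu}, which relies on an involution of the curve. A gluing of type $(1,3)$ provides no such involution, and we know of no earlier description in this case.

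The linear systems of $(1,3)$-polarizations were studied by Birkenhake and Lange \cite{BL94} and by Lange and Sernesi \cite{LS}. Restricting Siegel cusp forms to modular curves is a technique of Poor and Yuen \cite{PY}. Restriction followed by division by a form with known divisor is a standard way of computing rings of modular forms; Dern \cite{De} used it for paramodular level $3$. The description of degenerate gluings by isogenies in Proposition \ref{prop:N} goes back to Frey and Kani \cite{FK}.

Theorem \ref{thm:hyp}(2) shows that the two complementary surfaces in the hyperelliptic Jacobian are in general not dual to each other. As we recall it, the abstract of \cite{BS} states that they are, and we have not been able to check whether this was later amended. From \cite{BS} we use only the existence and uniqueness of the curve.

\subsection{Future work}
We treat only type $(1,3)$. Lemma \ref{lem:support} adapts to other gluings of elliptic curves, but the dimension bound in Proposition \ref{prop:N} uses the small weights available here. It would also be useful to carry out the construction over $\Z[1/6]$.

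\subsection{Structure of paper}
Section \ref{sec:marked} introduces the modular forms that we need. Section \ref{sec:elliptic} evaluates Schottky's form on gluings of elliptic curves. Section \ref{sec:quadric} constructs $\psi$ and the bilinear relation. Theorem \ref{thm:main} and Corollary \ref{cor:lines} are proved in \S\ref{sec:pencil}, and Theorem \ref{thm:hyp} in \S\ref{sec:hyp}.

\subsection{Notation and conventions}
\begin{itemize}
\item $\HH_g$ is the Siegel upper half space, and $\cA=\Gamma\backslash\HH_2$. The group $\Gamma$ is normal in the paramodular group of level $3$, with quotient $\SL_2(\F_3)$.
\item Modular forms are viewed as functions of an abelian variety together with a nonzero invariant form of top degree. The latter is transported along isogenies and omitted from the notation. Orders of vanishing are measured on $\HH_g$.
\item By Koecher's principle, a holomorphic modular form on $\HH_2$ with a character of finite order is constant if its weight is zero, and vanishes if its weight is negative.
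\item The \emph{degree} of an elliptic curve in a polarized abelian variety is the degree of the restricted polarization. For general facts on abelian varieties see \cite{BL}.
\end{itemize}

\section{Marked surfaces and their gluings}\label{sec:marked}

\subsection{Basic properties}
The subgroup in \eqref{eq:glue} is maximal isotropic in $K(L)\times K(L')$ and meets both factors trivially. So $A$ and $A'$ are complementary subvarieties of $A\#A'$, and $A\#A'\simeq A'\#A$.

The group $\SL_2(\F_3)$ acts on markings, and $-1$ acts trivially on $\cA$. Write $\bar g$ for the conjugate of $g$ by $\mathrm{diag}(-1,1)$. Changing the two markings by $g$ and $\bar g$ does not change $A\#A'$. We will use the elements
\[
\gamma\colon(e,f)\mapsto(e,f+e),\qquad \delta\colon(e,f)\mapsto(f,-e).
\]
We have $\bar\gamma=\gamma^{-1}$. The image of $\delta$ lies in the Klein four subgroup $V_4$ of $\SL_2(\F_3)/\{\pm1\}$, the alternating group on four letters.

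\begin{lemma}\label{lem:indec}
If $A$ or $A'$ is a product, then $A\#A'$ has an elliptic factor as a polarized variety. If neither is a product and $\Hom(A,A')=0$, then $A\#A'$ is indecomposable.
\end{lemma}

\begin{proof}
A product contains an elliptic curve of degree $1$, and such a curve splits off. Now suppose that $\Hom(A,A')=0$ and $A\#A'=X\times X'$ nontrivially. The two projectors preserve $A$ and $A'$, and decompose them as polarized varieties. If neither surface is a product, each lies in one factor. Then $A$ equals $X$ or $X'$, which is impossible since $L$ is not principal.
\end{proof}

\subsection{Three modular forms}
We use the following known results.
\begin{enumerate}
\item Schottky's form $F$ is a cusp form of weight $8$ for $\Sp_8(\Z)$. It vanishes exactly at Jacobians and products of Jacobians \cite{Ig81,Fr}.
\item The product $\chi_5$ of the ten even theta constants has weight $5$ for $\Sp_4(\Z)$, with a quadratic character. Its divisor is the locus of products of elliptic curves, with multiplicity one \cite{Ig64}.
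\item There is a form $\Delta$ of weight $1$ for the paramodular group of level $3$, with a character of order $6$, whose divisor is the locus of products, with multiplicity one. This is the form $\Delta_1$ of Gritsenko and Nikulin \cite{GN}.
\end{enumerate}

\begin{definition}
Put $\Phi(A,A')=F(A\#A')$. Let $N$ be the span of the forms $\Phi(\cdot,A')$ for $A'\in\cA$.
\end{definition}

The space $N$ consists of forms of weight $8$ for $\Gamma$. It is a finite-dimensional representation of $\SL_2(\F_3)/\{\pm1\}$. Since $\Phi$ is symmetric, it is a nondegenerate element of $N\otimes N$, that is, its rank is $\dim N$. It is invariant under all $g\otimes\bar g$.

\begin{lemma}\label{lem:four}
Every element of $N$ is divisible by $\Delta^4$.
\end{lemma}

\begin{proof}
Write a point of $\HH_4$ in blocks $\tau\in\HH_1$, $z\in\C^3$ and $\Omega'\in\HH_3$, and expand $F$ in powers of $z$. An element of $\SL_2(\Z)$ acts on $\tau$, divides $z$ by $c\tau+d$, and changes $\Omega'$ by a term quadratic in $z$. So if the lowest nonzero term has degree $m$, its coefficients are cusp forms of weight $8+m$ in $\tau$. This forces $m\ge4$. Now apply Lemma \ref{lem:indec}.
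\end{proof}

\subsection{The split locus}\label{subsec:split}
For $\sigma_i\in\HH_1$ put $a_i=1$ and $b_i=\sigma_i$. Give $E_i=\C/(\Z a_i+\Z b_i)$ three times its principal polarization. Put $e_i=a_i/3$ and $f_i=b_i/3$, and normalize the Weil pairing so that it takes the value $\omega$ on $(e_i,f_i)$. Then
\[
A(\sigma_1,\sigma_2)=(E_1\times E_2)/\langle e_1-e_2\rangle,\qquad e=e_1,\quad f=f_1+f_2
\]
is a marked surface. Let $\Sigma\subset\cA$ be the set of these surfaces. For any marked surface, the quotient $A/\langle e\rangle$ is principally polarized.

\begin{lemma}\label{lem:sigma}
The weight $4$ form $\chi_5(A/\langle e\rangle)/\Delta(A)$ is holomorphic. Its divisor is $\Sigma$, with multiplicity one, and $\Delta$ has no zero on $\Sigma$.
\end{lemma}

\begin{proof}
If $A$ is a product or lies in $\Sigma$, then $A/\langle e\rangle$ is a product of elliptic curves. Conversely, suppose that $A/\langle e\rangle=E_1'\times E_2'$ as a principally polarized surface. Such a decomposition is unique. The lattice $H_1(A,\Z)$ is the kernel of a surjection
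\[
(\lambda_1,\lambda_2)\colon H_1(E_1',\Z)\oplus H_1(E_2',\Z)\to\Z/3\Z ,
\]
and $A$ is a product exactly when some $\lambda_i$ is zero.

If both are nonzero, the lattices $\ker\lambda_i$ define elliptic curves $E_i\subset A$ of degree $3$ that meet in $\langle e\rangle$. Write $e_i$ for the point $e$ of $E_i$. Then $A=(E_1\times E_2)/\langle e_1-e_2\rangle$. A lift of $f$ is a $3$-torsion point $(f_1,f_2)$, and each pair $(e_i,f_i)$ has Weil pairing $\omega$. So $A\in\Sigma$, and every point of $\Sigma$ arises in this way.

Hence the reduced divisor of $\chi_5(A/\langle e\rangle)$ is the disjoint union of $\Sigma$ and the divisor of $\Delta$.
\end{proof}

\section{Schottky's form on gluings of elliptic curves}\label{sec:elliptic}

\subsection{Fourier support}
Let $E_1,\dots,E_r$ be as in \S\ref{subsec:split}, and let $B$ be a fixed polarized abelian variety of dimension $4-r$. Fix a finite index overlattice $\Lambda$ of $H_1(E_1\times\dots\times E_r\times B,\Z)$ on which the polarization is unimodular. This defines a family of principally polarized fourfolds $J(\sigma_1,\dots,\sigma_r)$. Put
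\[
R=\Lambda\cap(\Q a_1+\dots+\Q a_r),\qquad q_i=e^{2\pi i\sigma_i}.
\]

\begin{lemma}\label{lem:support}
We have $F(J(\sigma))=\sum_n c_n\prod_i q_i^{n_i/3}$. The coefficient $c_n$ vanishes unless there is a positive definite quadratic form $T\colon R\to\Z$ with $T(a_i)=n_i$ for all $i$.
\end{lemma}

\begin{proof}
The sublattice $R$ is primitive and isotropic. Choose a symplectic basis $(\alpha_k,\beta_k)$ of $\Lambda$ such that $\alpha_1,\dots,\alpha_r$ is a basis of $R$, and write $a_i=\sum_k m_{ik}\alpha_k$.

The polarization takes the value $3$ on $(a_i,b_i)$. So the $\alpha_k$ have no $b_i$-component, and the $b_i$-component of $\beta_k$ is $m_{ik}/3$. Thus the periods of the $\alpha_k$ are constant, and the normalized period matrix is
\[
\Omega=\Omega_0+\sum_i\frac{\sigma_i}{3}\,m_im_i^{t},\qquad m_i=(m_{ik})_k,
\]
with $\Omega_0$ constant.

Since $F$ is a cusp form, it is a sum of multiples of $e^{2\pi i\,\mathrm{tr}(T\Omega)}$, where $T$ runs over positive definite integer-valued quadratic forms. Such a term is a constant times $\prod_i q_i^{T(a_i)/3}$.
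\end{proof}

The lemma applies at other cusps after a change of basis in $H_1(E_i,\Z)$. At the cusp $\sigma_i=0$, the cycle $b_i$ takes the place of $a_i$. We will use the following consequence twice.

\begin{lemma}\label{lem:hadamard}
Suppose that $r\in\{3,4\}$ and that the $a_i$ span a sublattice of index at least $3$ in $R$. Then $c_n=0$ whenever $2^r\prod_i n_i<36$.
\end{lemma}

\begin{proof}
The Hermite constants in ranks $3$ and $4$ show that an even positive definite lattice of these ranks has determinant at least $4$. So the Gram determinant of the $a_i$ with respect to $2T$ is at least $36$. By Hadamard's inequality it is at most $\prod_i 2n_i$.
\end{proof}

\subsection{Two elliptic curves}
We recall the classical description of modular forms of level $3$. Put
\[
\theta(\sigma)=\sum_{m,n\in\Z}q^{m^2+mn+n^2},\qquad c(\sigma)=\frac{3\eta(3\sigma)^3}{\eta(\sigma)},\qquad x=\frac{\theta}{c},\qquad u=\eta^8c^4 .
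\]
The function $x$ is a coordinate on $X(3)$. Its values at the cusps are $\infty,1,\omega,\omega^2$, with $x=1$ at the cusp $0$. It is the Hesse parameter, and
\[
j=\frac{27x^3(x^3+8)^3}{(x^3-1)^3}.
\]
The cusp forms of weight $8$ for $\Gamma(3)$ have basis $ux^m$ with $0\le m\le4$. The form $u$ has no zero on $\HH_1$ and has a simple zero at the cusp $0$. At $\infty$ we have
\begin{equation}\label{eq:exp}
x=\tfrac13q^{-1/3}(1+5q-7q^2+\cdots),\qquad ux^m=3^{4-m}q^{(5-m)/3}(1+O(q)).
\end{equation}
Write
\[
x_i=x(\sigma_i),\qquad s=x_1^3+x_2^3,\qquad p=x_1x_2,\qquad U=u(\sigma_1)u(\sigma_2).
\]

\begin{proposition}\label{prop:two}
The restriction to $\Sigma$ of any element of $N$ lies in the span of $U$, $Us$, $Up$ and $Up^2$. The element $\gamma$ acts on these four forms by $\omega^2$, $\omega^2$, $\omega$ and $1$ respectively.
\end{proposition}

\begin{proof}
On $\Sigma$, the element $\gamma$ acts by $\sigma_1\mapsto\sigma_1+1$. So the second statement follows from \eqref{eq:exp}.

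By Lemma \ref{lem:support}, the restriction of $\Phi(\cdot,A')$ is a cusp form of weight $8$ for $\Gamma(3)$ in each variable. It therefore equals $U\,\Pi(x_1,x_2)$, where $\Pi$ has degree at most $4$ in each variable.

The marked surface $A(\sigma_1,\sigma_2)$ is unchanged when we swap the $\sigma_i$, or replace them by $(\sigma_1+1,\sigma_2-1)$. So $\Pi$ is symmetric, and its exponents satisfy $m_1\equiv m_2\pmod 3$. It remains to exclude the exponents
\[
(3,3),\quad(4,1),\quad(1,4),\quad(4,4).
\]
If one of these occurs, then one of them is maximal among the exponents of $\Pi$, for the componentwise order. For a maximal exponent, \eqref{eq:exp} gives $c_n\ne0$ with $n_i=5-m_i$. In all four cases $\sqrt{n_1}+\sqrt{n_2}\le3$.

On the other hand $(a_1-a_2)/3\in R$. So any $T$ as in Lemma \ref{lem:support} satisfies
\[
3\le\sqrt{T(a_1-a_2)}<\sqrt{T(a_1)}+\sqrt{T(a_2)},
\]
a contradiction.
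\end{proof}

\subsection{Four elliptic curves}
The fourfold $A(\sigma_1,\sigma_2)\#A(\sigma_3,\sigma_4)$ is
\begin{equation}\label{eq:J}
J(\sigma)=(E_1\times E_2\times E_3\times E_4)/\langle\, e_i-e_j,\ f_1+f_2+f_3+f_4\,\rangle .
\end{equation}
This is symmetric in all four curves, and each $E_i$ embeds in it with degree $3$.

\begin{proposition}\label{prop:four}
There is a constant $\kappa\ne0$ such that
\[
F(J(\sigma))=\kappa\,\Bigl(\prod_{i=1}^4u(\sigma_i)\Bigr)\bigl(x_1^3+x_2^3+x_3^3+x_4^3-3x_1x_2x_3x_4-1\bigr).
\]
\end{proposition}

\begin{proof}
Write $F(J(\sigma))=\Pi(x_1,\dots,x_4)\prod_i u(\sigma_i)$ and $P=x_1x_2x_3x_4$. The polynomial $\Pi$ is symmetric, and Proposition \ref{prop:two} applies to each pair of variables. So $\Pi$ is a linear combination of $\sum x_i^3$, $P$, $1$ and $P^2$.

If $P^2$ occurred, Lemma \ref{lem:support} would give a positive definite $T$ with $T(a_i)=3$ and $T(a_i-a_j)\ge9$ for $i\neq j$. This is impossible, since
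\[
54\le T\Bigl(\sum_i a_i\Bigr)+\sum_{i<j}T(a_i-a_j)=4\sum_iT(a_i)=48
\]
is false. Hence $\Pi=\kappa\sum x_i^3+\kappa_1P+\kappa_2$.

Now expand at the cusp where all $\sigma_i$ are $0$. The lattice $R$ there contains $(b_1+\dots+b_4)/3$. By Lemma \ref{lem:hadamard}, the coefficients with $n=(1,1,1,1)$ and $n=(2,1,1,1)$ vanish. As $u$ has a simple zero at this cusp, $\Pi$ and $\partial\Pi/\partial x_1$ vanish at $(1,1,1,1)$. This gives $\kappa_1=-3\kappa$ and $\kappa_2=-\kappa$.

To prove that $\kappa\ne0$, we find a point where $F$ does not vanish. Take $(E_i,e_i,f_i)$ to be the same triple for $i=1,2,3$, with $j=0$ and with $e_i$ fixed by an automorphism $\zeta$ of order $3$. Then $\zeta f_i=f_i\pm e_i$. So $(\zeta,\zeta,\zeta,1)$ preserves the subgroup in \eqref{eq:J} and induces an automorphism $\rho$ of $J(\sigma)$. Choose $E_4$ not isogenous to $E_1$.

Suppose that $J(\sigma)$ is a product of one or more Jacobians. Then $E_4$ lies in one factor $\Jac(C)$, and $\rho$ preserves this factor. Since $E_4$ has degree $3$, the genus of $C$ is at least $2$. By Torelli's theorem, $\rho$ comes from an automorphism of $C$ of order $3$. Its quotient has genus one, so the cover is ramified.

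In a ramified cyclic triple cover, both nontrivial eigensheaves of the direct image of $\mathcal O_C$ have negative degree. So both $\omega$ and $\omega^2$ occur as eigenvalues on $H^1(C,\mathcal O_C)$. But only one of them is an eigenvalue of $\rho$ on the tangent space of $J(\sigma)$. Therefore $F(J(\sigma))\neq0$.
\end{proof}

\section{The quadric}\label{sec:quadric}

\subsection{The representation $N$}
Label the four lines of $K(L)$ by $\PP^1(\F_3)$. The label $\infty$ stands for $\langle e\rangle$, and $k\in\F_3$ stands for $\langle f+ke\rangle$. Let $\Sigma_\infty=\Sigma$, $\Sigma_0$, $\Sigma_1$, $\Sigma_2$ be the corresponding translates of $\Sigma$ under $\SL_2(\F_3)$. Put
\[
m=s-3p^2+3p-2 .
\]

\begin{proposition}\label{prop:N}
The space $N$ has dimension $5$. It contains four linearly independent forms $h_\infty,h_0,h_1,h_2$, permuted by $\SL_2(\F_3)$ like the four lines. Each $h_\ell$ is a nonzero constant multiple of $\Delta(A)^3\chi_5(A/\ell)$, and
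\begin{equation}\label{eq:hres}
h_\infty|_\Sigma=0,\qquad h_k|_\Sigma=U\bigl(\omega^{2k}(s-2)+3\omega^kp-3p^2\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $h=\Delta(A)^3\chi_5(A/\langle e\rangle)$. If $\phi\in N$ vanishes on $\Sigma$, then $\phi/h$ is holomorphic by Lemmas \ref{lem:four} and \ref{lem:sigma}. It has weight $0$, so it is constant. Thus the kernel of restriction to $\Sigma$ is contained in $\C h$.

Proposition \ref{prop:four} says that
\begin{equation}\label{eq:SS}
\Phi|_{\Sigma\times\Sigma}=\kappa\,UU'(s+s'-1-3pp'),
\end{equation}
where primes refer to the second factor. This tensor has rank $3$. In particular the image of restriction contains $U$, $Us$ and $Up$.

We claim that $h\in N$. If not, restriction is injective. Since $\Phi$ is nondegenerate, $N$ then has dimension $3$, and $\gamma$ acts on it with eigenvalues $\omega^2,\omega^2,\omega$. So $N$ is not the irreducible three-dimensional representation. It is a sum of characters, and $\delta$ acts trivially on it.

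It follows that the formula of Proposition \ref{prop:four} still holds after the marking of $A(\sigma_3,\sigma_4)$ is changed by $\delta$. The lattice of this new gluing contains $(a_1-b_3-b_4)/3$. Fix $\sigma_2$, and expand at $\sigma_1=\infty$ and $\sigma_3=\sigma_4=0$. The term $x_1^3$ makes the coefficient with $(n_1,n_3,n_4)=(2,1,1)$ nonzero. This contradicts Lemma \ref{lem:hadamard} and proves the claim.

Next we restrict $\delta h$ to $\Sigma$. The restriction vanishes exactly where
\[
A(\sigma_1,\sigma_2)/\langle f\rangle=(E_1\times E_2)/\langle e_1-e_2,\ f_1+f_2\rangle
\]
is a product. This does not happen when $E_1$ and $E_2$ are not isogenous, since they are then its only elliptic curves and both have degree $3$.

It does happen when $\sigma_2=2\sigma_1$. Indeed, the embedding $z\mapsto(z,2z)$ of $E_1$ in $E_1\times E_2$ has degree $3+6=9$, and it maps $E_1[3]$ onto the subgroup above. So its image in the quotient has degree $1$.

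Along $\sigma_2=2\sigma_1$, with $q=q_1$, equation \eqref{eq:exp} gives
\[
27s=q^{-2}+q^{-1}+30+O(q),\quad 9p=q^{-1}+5+O(q),\quad 81p^2=q^{-2}+10q^{-1}+21+O(q).
\]
So only multiples of $m$ in the span of $1,s,p,p^2$ can vanish there. By Proposition \ref{prop:two}, the restriction of $\delta h$ is a nonzero multiple of $Um$. The image of restriction therefore has dimension $4$, and $\dim N=5$.

The form $h$ spans the kernel of restriction, so it is an eigenvector of $\gamma$. Since $\Phi$ is invariant under $\gamma\otimes\gamma^{-1}$, it is a sum of nondegenerate tensors on the eigenspaces of $\gamma$. If $\gamma h\ne h$, the eigenspace for $1$ would be spanned by a form restricting to $Up^2$. Then \eqref{eq:SS} would contain $p^2p'^2$. Hence $\gamma h=h$.

So $h$ is fixed by the stabilizer of $\langle e\rangle$, and its orbit is indexed by the four lines. Let $h_\infty$ be the multiple of $h$ with $(\delta h_\infty)|_\Sigma=Um$, and put $h_k=\gamma^k\delta h_\infty$. The eigenvalues in Proposition \ref{prop:two} give \eqref{eq:hres}, which implies linear independence.
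\end{proof}

\begin{lemma}\label{lem:square}
A surface lying on two of the $\Sigma_\ell$ is isogenous to the square of an elliptic curve.
\end{lemma}

\begin{proof}
The group acts doubly transitively on the four lines. So we may assume that the surface is $A(\sigma_1,\sigma_2)$ with $m=0$.

As a polynomial in $x_2$, the expression $m$ is a monic cubic. It vanishes at $x(2g\sigma_1)$ for every $g\in\Gamma(3)$. Since $\Gamma(3)$ surjects onto $\SL_2(\F_2)$, these values belong to the three curves $2$-isogenous to $E_1$. They are distinct for general $\sigma_1$. By continuity they give all the roots for every $\sigma_1$. So $E_2$ is $2$-isogenous to $E_1$.
\end{proof}

\subsection{The bilinear relation}
Define
\begin{equation}\label{eq:ydef}
\begin{aligned}
y_1&=-\tfrac16(h_\infty+h_0+h_1+h_2),&\qquad y_2&=y_1+\tfrac23h_\infty,\\
y_3&=\tfrac13(h_0+\omega^2h_1+\omega h_2),& y_4&=\tfrac13(h_0+\omega h_1+\omega^2h_2).
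\end{aligned}
\end{equation}
Equivalently,
\begin{equation}\label{eq:hy}
h_\infty=\tfrac32(y_2-y_1),\qquad h_k=-\tfrac12(3y_1+y_2)+\omega^ky_3+\omega^{2k}y_4 .
\end{equation}

\begin{theorem}\label{thm:bilinear}
There is a form $y_0$ such that $y_0,\dots,y_4$ is a basis of $N$ and
\begin{gather}
\Phi(A,A')=\frac{\kappa}{3}\,\langle y(A),y(A')\rangle,\label{eq:bil}\\
(y_0,\dots,y_4)|_\Sigma=U\cdot\bigl(s+1,\ \tfrac32p^2,\ \tfrac32p^2,\ 3p,\ s-2\bigr).\label{eq:yres}
\end{gather}
These forms satisfy $2y_0y_1=2y_2y_4+y_3^2$.
\end{theorem}

\begin{proof}
The restrictions of $y_1,\dots,y_4$ follow from \eqref{eq:hres}. The form $y_1$ is invariant, and $y_2,y_3,y_4$ span the irreducible three-dimensional representation.

Let $y_0$ span a complementary subrepresentation of $N$. Counting eigenvalues gives $\gamma y_0=\omega^2y_0$. Hence $y_0|_\Sigma=U\,l(s)$ with $l$ of degree at most one.

The three constituents of $N$ are pairwise non-isomorphic. By Schur's lemma, the tensors invariant under all $g\otimes\bar g$ form a space of dimension at most $3$. It contains $y_0\otimes y_0$ and $y_1\otimes y_1$. It also contains
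\[
\sum_{\ell}h_\ell\otimes h_{-\ell}=9\,y_1\otimes y_1+3\sum_{i=2}^4y_i\otimes y_i ,
\]
where the equality follows from \eqref{eq:hy}. Therefore
\[
\Phi=\mu_0\,y_0\otimes y_0+\mu_1\,y_1\otimes y_1+\mu_2\sum_{i=2}^4y_i\otimes y_i .
\]
Compare this with \eqref{eq:SS}. The coefficient of $pp'$ gives $\mu_2=-\kappa/3$. The coefficient of $p^2p'^2$ gives $\mu_1=\kappa/3$. What remains is
\[
\mu_0\,l(s)l(s')=\kappa(s+s'-1)+\frac\kappa3(s-2)(s'-2)=\frac\kappa3(s+1)(s'+1).
\]
After rescaling $y_0$, we obtain \eqref{eq:bil} and \eqref{eq:yres}.

Let $W=2y_2y_4+y_3^2-2y_0y_1$. The three forms
\[
z_k=y_2+\omega^ky_3+\omega^{2k}y_4=\tfrac12(h_\infty+h_k-h_{k+1}-h_{k+2})
\]
are preserved up to sign by $V_4$, and $\sum_k\omega^kz_k^2=3(2y_2y_4+y_3^2)$. So $W$ is invariant under $V_4$. By \eqref{eq:yres} it vanishes on $\Sigma$, and hence on all four $\Sigma_\ell$.

These divisors have no common component, by \eqref{eq:hres}. So the weight $8$ form $W/\Delta^8$ is divisible by $\prod_\ell(h_\ell/\Delta^4)$, which has weight $16$. It follows that $W=0$.
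\end{proof}

\begin{definition}
Put $\psi=(y_0/\Delta^4:\dots:y_4/\Delta^4)$.
\end{definition}

\begin{corollary}\label{cor:psi}
The map $\psi$ is a dominant morphism $\cA\to Q$. It satisfies both criteria in Theorem \ref{thm:main}.
\end{corollary}

\begin{proof}
The five forms $y_i/\Delta^4$ are holomorphic and have the same weight and character. A common zero is a zero of $h_\infty/\Delta^4$, so it lies on $\Sigma$. But $y_0-y_4=3U$ has no zero there. So $\psi$ is a morphism to $Q$.

By \eqref{eq:yres}, the set $\psi(\Sigma)$ has dimension $2$ and lies in the hyperplane $y_1=y_2$. The irreducible set $\psi(\cA)$ does not lie in this hyperplane, so it has dimension $3$.

The criteria follow from \eqref{eq:bil}, the description of the zeros of $F$, and Lemma \ref{lem:indec}.
\end{proof}

\section{Curves on a fixed abelian surface}\label{sec:pencil}

\subsection{The net of curves}
Let $A$ be a very general marked surface; in particular it has Picard number one. Let $M$ be a symmetric line bundle on $\widehat A$ representing the dual polarization, which again has type $(1,3)$. All members of the net $|M|\simeq\PP^2$ are integral of arithmetic genus $4$.

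For a smooth $C\in|M|$, pullback of line bundles embeds $A$ in $\Jac(C)$, and the principal polarization restricts to $L$. So
\[
\Jac(C)=A\#B_C
\]
for a unique marked surface $B_C$. This defines a rational map $\beta\colon|M|\dashrightarrow\cA$.

Conversely, suppose that $A\#B$ is the Jacobian of a smooth curve $C$. The map $C\to\Jac(C)\to\widehat A$ pushes the fundamental class of $C$ to the class of $M$. This class is primitive, so the map is birational onto its image. The image has arithmetic genus $4$, so the map is an embedding. After a translation, $C\in|M|$ and $B=B_C$.

The translations in $K(M)$ and the map $-1$ generate a group of order $18$ acting faithfully on $|M|$. The map $\beta$ is constant on its orbits, because these automorphisms change the marking of $B_C$ at most by a sign.

\begin{lemma}\label{lem:sextic}
The rational map $\psi\circ\beta\colon\PP^2\dashrightarrow\PP^4$ is given by forms of degree at most $6$.
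\end{lemma}

\begin{proof}
The net defines a covering $\widehat A\to\PP^2$ of degree $6$. Lange and Sernesi \cite{LS} show that, for general $A$, its branch curve is reduced and irreducible of degree $18$, with $72$ cusps and $36$ nodes (a tacnode counting as two nodes). Its geometric genus is therefore $28$.

The ramification divisor lies in $|3M|$, so it has degree $18$ and arithmetic genus $28$. Hence it is smooth and maps birationally to the branch curve. In particular, the differential of the covering is nowhere zero. The singular members of a general pencil in $|M|$ thus come from ordinary tangents at general points of the branch curve, and each has exactly one node.

Blow up the $6$ base points of such a pencil. We obtain a semistable genus four fibration over $\PP^1$ with Euler number $6$ and $\chi(\mathcal O)=0$. It has $6-2\cdot(-6)=18$ singular fibres, and its Hodge bundle has degree $\chi(\mathcal O)+(4-1)=3$.

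Fix any $A_1\in\cA$. Over the pencil, $\Jac(C)$ is isogenous to $A\times B_C$, and $B_C\#A_1$ is isogenous to $B_C\times A_1$. So $B_C\#A_1$ extends to a semiabelian scheme over $\PP^1$ with $18$ degenerate fibres, whose Hodge bundle also has degree $3$.

Consequently $\Phi(B_C,A_1)$ is a section of a line bundle of degree $24$. Since $F$ is a cusp form, it vanishes at these $18$ points. As $A_1$ varies, these sections define $\psi\circ\beta$. So on a general line this map has degree at most $24-18=6$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Corollary \ref{cor:psi}, it remains to show that $d=\deg\psi$ equals $1$. Let $Q^\circ\subset Q$ be a dense open set over which every fibre of $\psi$ consists of $d$ points, none of them a product.

Keep $A$ as above, and let $Y\subset Q$ be the quadric cone $\langle\psi(A),\cdot\rangle=0$. It contains the image of $\psi\circ\beta$. Different points $\psi(A)$ give different cones, so we may assume that $Y$ meets $Q^\circ$.

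Only countably many marked surfaces are isogenous to $A$. So over a very general point of $Y$ there are $d$ marked surfaces $B$, and each $A\#B$ is the Jacobian of a smooth curve by Corollary \ref{cor:psi}. Each of these $B$ lies in the image of $\beta$.

Thus $\psi\circ\beta$ dominates $Y$. Its general fibre contains at least $d$ free orbits of the group of order $18$, so its degree is at least $18d$. On the other hand, $Y$ has degree $2$. By Lemma \ref{lem:sextic} and B\'ezout's theorem, the degree of $\psi\circ\beta$ is at most $6^2/2=18$. Hence $d=1$. \qed

\subsection{Proof of Corollary \ref{cor:lines}}
Let $I\subset Q\times Q$ be the hypersurface $\langle y,y'\rangle=0$. Its points are the pairs such that $y$ and $y'^*$ lie on a line of $Q$. This line is unique when $y\ne y'^*$. The lines on a smooth quadric threefold are parametrized by $\PP^3$. So $I$ is birational to a $\PP^1\times\PP^1$-bundle over $\PP^3$, whose fibre over a line $\lambda$ is $\lambda\times\lambda^*$.

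The preimage of $I$ in $\cA\times\cA$ is a divisor. It contains no set $\{A\}\times\cA$ or $\cA\times\{A\}$, because $Q$ lies in no hyperplane. So each of its components meets the open set on which $\psi\times\psi$ is an isomorphism. Hence the preimage is irreducible and birational to $I$.

By Theorem \ref{thm:main}, its very general point gives a smooth curve, so it equals $\mathcal J$. This proves (1).

For (2), three general tangent hyperplanes of $Q$ cut out two points of $Q$. These points are general. Indeed, the points $y$ with $\langle y,y'\rangle=\langle y,y''\rangle=0$, for two general $y',y''\in Q$, form a smooth conic, and any three of them cut out $\{y',y''\}$. Since $\psi$ is birational, (2) follows. \qed

\section{The hyperelliptic partner}\label{sec:hyp}

\subsection{Singularities of the Schottky divisor}
The following fact is well known. We include the short argument.

\begin{lemma}\label{lem:sing}
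The differential of $F$ vanishes at the Jacobian of a hyperelliptic curve of genus four.
\end{lemma}

\begin{proof}
The hyperelliptic involution acts on the local deformation space of the curve, with eigenspaces of dimensions $7$ and $2$. So the quotient is a normal singular germ of dimension $9$. By Torelli's theorem, the period map sends this germ injectively into the divisor $F=0$ of $\HH_4$.

An injective holomorphic map from a normal germ to a smooth germ of the same dimension is an isomorphism. So the divisor is singular at this point.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hyp}}
Let $A$ be general. By Lemma \ref{lem:indec}, neither $A$ nor $A^*$ is a product. By Lemma \ref{lem:sing}, the form $\Phi(\cdot,A^*)$ vanishes to order at least $2$ at $A$.

Since $A$ is general, the map $\HH_2\to Q$ induced by $\psi$ is a local isomorphism at $A$. So \eqref{eq:bil} shows that the hyperplane $\langle\cdot,\psi(A^*)\rangle=0$ is tangent to $Q$ at $\psi(A)$. This hyperplane is tangent to $Q$ only at $\psi(A^*)^*$. This proves (1).

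For (2), write $A_Z$ for the marked surface attached to $Z\in\HH_2$. An isogeny between surfaces of Picard number one respects the polarizations up to a scalar. So if $A_Z$ has Picard number one and is isogenous to $A_Z^*$, then by (1) we have
\begin{equation}\label{eq:hecke}
\psi(A_{gZ})=\psi(A_Z)^*
\end{equation}
for some $g\in\GSp_4(\Q)^+$. There are countably many $g$, and for each one \eqref{eq:hecke} defines an analytic subset of $\HH_2$. It therefore suffices to find one $Z$ at which \eqref{eq:hecke} fails for every $g$.

Take $A_Z\in\Sigma$ with $x_1=0$ and $x_2^3=-1/4$. By \eqref{eq:yres},
\[
\psi(A_Z)=(1:0:0:0:-3),\qquad \psi(A_Z)^*=(0:1:-3:0:0).
\]
By \eqref{eq:hy}, the linear forms $h_0,h_1,h_2$ vanish at the second point. If \eqref{eq:hecke} held, then $A_{gZ}$ would lie on $\Sigma_0\cap\Sigma_1$. By Lemma \ref{lem:square}, the surface $A_{gZ}$, and hence also $A_Z$, would be isogenous to the square of an elliptic curve.

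But $A_Z$ is isogenous to $E_1\times E_2$ with
\[
j(E_1)=0,\qquad j(E_2)=\frac{27\cdot31^3}{500}.
\]
The first curve has complex multiplication. The second does not, since its $j$-invariant is not an algebraic integer. So they are not isogenous, which proves (2). \qed

\begin{thebibliography}{99}

\bibitem{BL} C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem{BL94} C.~Birkenhake and H.~Lange, \emph{A family of abelian surfaces and curves of genus four}, Manuscripta Math. \textbf{85} (1994).

\bibitem{BS} P.~Bor\'owka and G.~K.~Sankaran, \emph{Hyperelliptic genus 4 curves on abelian surfaces}, Proc. Amer. Math. Soc. \textbf{145} (2017).

\bibitem{De} T.~Dern, \emph{Paramodular forms of degree 2 and level 3}, Comment. Math. Univ. St. Pauli \textbf{51} (2002).

\bibitem{Fr} E.~Freitag, \emph{Die Irreduzibilit\"at der Schottkyrelation (Bemerkung zu einem Satz von J.~Igusa)}, Arch. Math. \textbf{40} (1983).

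\bibitem{FK} G.~Frey and E.~Kani, \emph{Curves of genus 2 covering elliptic curves and an arithmetical application}, in Arithmetic algebraic geometry (Texel, 1989), Birkh\"auser, 1991.

\bibitem{GN} V.~Gritsenko and V.~Nikulin, \emph{Automorphic forms and Lorentzian Kac--Moody algebras. II}, Internat. J. Math. \textbf{9} (1998).

\bibitem{HPS} J.~Hanselman, A.~Pieper and S.~Schiavone, \emph{Equations of genus 4 curves from their theta constants}, preprint, 2024.

\bibitem{Ig64} J.~Igusa, \emph{On Siegel modular forms of genus two. II}, Amer. J. Math. \textbf{86} (1964).

\bibitem{Ig81} J.~Igusa, \emph{On the irreducibility of Schottky's divisor}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981).

\bibitem{LS} H.~Lange and E.~Sernesi, \emph{Severi varieties and branch curves of abelian surfaces of type $(1,3)$}, Internat. J. Math. \textbf{13} (2002).

\bibitem{Mu} D.~Mumford, \emph{Prym varieties. I}, in Contributions to analysis, Academic Press, 1974.

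\bibitem{PY} C.~Poor and D.~Yuen, \emph{Restriction of Siegel modular forms to modular curves}, Bull. Austral. Math. Soc. \textbf{65} (2002).

\end{thebibliography}
\end{document}
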